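# Duality in semileptonic inclusive B-decays for singular potentials: the complete expansion and the duality-violating term

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the rate $\Gamma(B\to X_cl\nu)$ in the nonrelativistic quark model with a confining potential singular at the origin. The potential may be any finite sum of real powers of $r$ less singular than $1/r^2$. We construct the operator product expansion (OPE) to all orders. It contains fractional powers and logarithms of $\delta m=m_b-m_c$. We prove that it reproduces the sum of the exclusive rates to every order, apart from a series of oscillating terms, which we also obtain. No expansion in $\delta m/m_c$ is made. For the Coulomb plus linear potential and a constant leptonic tensor, the duality violation at fixed $m_c/m_b$ is exactly of order $m_b^{-21/2}$. It comes from radial excitations produced at zero recoil, which are invisible at order $1/m_c^2$ of the Shifman–Voloshin expansion.

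PACS numbers: 13.20.He, 12.39.Jh, 12.39.Pn

---

Inclusive semileptonic rates of heavy mesons are calculated by expanding a forward amplitude at short distances and integrating the expansion term by term [1]. The expansion is not valid near the physical cut, so the result need not equal the sum over the open channels. In a potential model the two quantities can be compared directly.

Le Yaouanc, Melikhov, Morénas, Oliver, Pène and Raynal [2,3] made this comparison at order $1/m_c^2$ in the Shifman–Voloshin (SV) limit. For potentials regular at $r=0$ they found agreement to all powers of $1/\delta m$. For singular potentials their coefficients become infinite, in the Coulomb case right after the term $1/(m_c^2\delta m)$. They could then show only that the difference is smaller than the last finite term. Two questions were left open:

(i) Is there a complete expansion, with the fractional powers and logarithms that they conjectured?

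(ii) Is it dual to the exclusive sum, and if not, at which order does duality fail?

General arguments [4,5] indicate that a power-suppressed violation must oscillate. Bigi and Uraltsev [5] traced its strong suppression in semileptonic widths to the threshold behaviour of the exclusive rates, and the picture found below is theirs. In the 't Hooft model, duality was verified through $1/m_Q^4$ and the oscillations were estimated [6]. Recent work in QCD models the violation [7]. For the amplitude, the first fractional and logarithmic terms of the Coulomb dipole response are known from calculations of the Bethe logarithm [8–10]; see also [11]. We know of no all-order comparison of the two rates for a singular potential.

In this paper we answer both questions for potentials that are sums of powers. We construct the complete OPE, Eqs. (6) and (9). We prove that the rate differs from it only by explicit oscillating terms, Eq. (25), and we compute the leading ones, Eq. (28). These results hold uniformly for bounded $\delta m/m_c$, so they cover both the SV limit and the limit of fixed $m_c/m_b$.

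## A. The model

We use the model of [2]: spinless nonrelativistic quarks, a scalar current, and the leptonic function $(q_0^2-\vec q^{\,2})^N$ with integer $N\ge0$. The potential is flavour independent:
$$V(r)=\sum_{m=1}^J g_mr^{s_m},\qquad -2<s_1<\dots<s_J,\quad s_J>0,\quad g_J>0. \tag{1}$$
We write $s=s_1$ and $\bar s=s_J$. A constant term does not affect the rate and is omitted.

Let $h_Q=-\nabla^2/2\mu_Q+V$ with $\mu_Q=m_Qm_d/(m_Q+m_d)$, and set
$$\mu=\mu_c,\quad \delta\mu=\mu_b-\mu_c,\quad M=m_c+m_d,\quad \beta=m_d/M,\quad v=\delta m/m_c .$$
We keep $V$ and $m_d$ fixed, use a hadronic scale as the unit of mass, and let $\delta m\to\infty$ with $v\le v_0$. All estimates of the rate are uniform in $v$.

The ground state of $h_b$ is $\psi_B$, with energy $\epsilon_B$ and radial function $u_B=\sqrt{4\pi}\,r\psi_B$. The ground-state energy of $h_c$ is $\epsilon_0$. The operator $\hat\Delta=h_c-\epsilon_0$ has eigenvalues $\Delta_{n\ell}$ and radial functions $u_{n\ell}$. With $E=M_B-M_D=\delta m+\epsilon_B-\epsilon_0$ and $q=|\vec q|$, the exact rate is
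$$\Gamma=\sum_{n\ell}\int_0^\infty 2q^2dq\;F_{n\ell}^2(\beta q)\,(q_0^2-q^2)^N\theta(q_0-q),\qquad q_0=E-\Delta_{n\ell}-\frac{q^2}{2M}, \tag{2}$$
$$F_{n\ell}(p)=\int_0^\infty u_{n\ell}f_\ell\,dr,\qquad f_\ell=\sqrt{2\ell+1}\,j_\ell(pr)\,u_B(r).$$

A superscript $(j)$ will denote the coefficient of $p^{2j}$. Then
$$\Gamma=\sum_{j\ge0}\beta^{2j}\sum_{\Delta_{n\ell}<E}(F^2_{n\ell})^{(j)}K_j(E-\Delta_{n\ell}),\qquad K_j(y)=y^{n_j}\hat K_j(y/M), \tag{3}$$
where $n_j=2N+3+2j$ and
$$\hat K_j(\zeta)=2\bar t^{\,3+2j}\!\int_0^1\! t^{2+2j}\big[(1-\tfrac12\zeta\bar t^2t^2)^2-\bar t^2t^2\big]^Ndt,\qquad \bar t=\frac{2}{1+\sqrt{1+2\zeta}}\le1. \tag{4}$$
In particular $\hat K_1(0)=3\hat K_0(0)/(2N+5)$. The free-quark rate is $\Gamma_0=\delta m^{2N+3}\hat K_0(v)$.

We use two standard properties of $\psi_B$. At large $r$ it decays, with all its derivatives, faster than any exponential. Its Frobenius series
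$$\psi_B(r)=\psi_B(0)\Big[1+\frac{2\mu_bg_1r^{2+s}}{(s+2)(s+3)}+\dots\Big] \tag{5}$$
is an entire power series in the variables $\mu_bg_mr^{2+s_m}$ and $\mu_b\epsilon_Br^2$.

The sign $\simeq$ denotes a complete asymptotic expansion, and $\sim$ a leading term. The finite part "fp" of an integral is obtained by cutting it at a distance $\delta$ from the origin, dropping $\ln\delta$ and the negative powers of $\delta$, and letting $\delta\to0$.

## B. Expansion of the amplitude

Let $\Phi=e^{i\vec p\cdot\vec r}\psi_B$ with $p=\beta q$, and let $z=E-q_0-q^2/2M$. The forward amplitude is $T=\langle\Phi|R|\Phi\rangle$, where $R=(z-\hat\Delta)^{-1}$. The variable $z$ differs from the free-quark denominator of [2] by a bounded amount, so expansions in the two variables are rearrangements of each other.

*For $z\to-\infty$,*
$$T\simeq\sum_{i\ge0}\frac{X_i(p)}{z^{i+1}}+\sum_ac_a(p)\,t_a(z),\qquad X_i={\rm fp}\!\int d^3r\,\Phi^*\hat\Delta^i\Phi+d_i . \tag{6}$$
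*Here $a-5/2$ runs over the combinations of $1$ and the numbers $1+s_m/2$ with nonnegative integer coefficients, and*
$$t_a(z)={\rm fp}\!\int_0^\infty\frac{\Delta^{-a}d\Delta}{z-\Delta}=\begin{cases}-\pi(-z)^{-a}/\sin\pi a,& a\notin\mathbb Z,\\ z^{-a}\ln(-z),& a\in\mathbb Z.\end{cases} \tag{7}$$
*The contact terms $c_a$ and $d_i$ equal $|\psi_B(0)|^2$ times polynomials in $p^2,g_m,\mu_b,\epsilon_B,\epsilon_0$, with coefficients depending on $\mu$. Each is determined by a finite order of the Born series.*

To prove this, note that for any $\Psi$ in the domain of $\hat\Delta$,
$$T=\langle\Phi|\Psi\rangle+\langle\Psi|S\rangle+\langle S|R|S\rangle,\qquad S=\Phi-(z-\hat\Delta)\Psi. \tag{8}$$
Put $z=-\kappa^2/2\mu$. Let $\eta(t)$ be smooth, equal to $0$ for $t\le1$ and to $1$ for $t\ge2$, and choose
$$\Psi=\eta(\kappa r)\sum_{i<I}z^{-i-1}\hat\Delta^i\Phi.$$
Then $S=\Phi$ for $\kappa r<1$, and $S=z^{-I}\hat\Delta^I\Phi$ for $\kappa r>2$.

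By (5), $\Phi$ is a series of terms homogeneous in $\vec r$, of degrees $\tau\ge0$. The first term of (8) therefore gives the finite parts in (6), plus terms $|\psi_B(0)|^2\kappa^{-5-\tau}$. These come with a logarithm when $\tau=2i-3$.

For the other two terms use $\vec x=\kappa\vec r$. Then $\hat\Delta/z=\nabla_x^2-U_\kappa$, where $U_\kappa=2\mu\kappa^{-2}[V(|x|/\kappa)-\epsilon_0]$ contains only negative powers of $\kappa$. Fix an order $\tau_*$. The functions $z\Psi$ and $S$ have expansions in powers $\kappa^{-\tau}$ with remainder $O(\kappa^{-\tau_*})$. The coefficients and remainders are bounded by $C(1+|x|)^{\tau_*}$ for $z\Psi$, and by $C(1+|x|)^{\tau_*-2I}$ for $S$. For large $I$, $\langle\Psi|S\rangle$ can thus be integrated term by term.

In the last term of (8), expand $zR=(1-\nabla_x^2+U_\kappa)^{-1}$ in a finite Born series. Three facts control the remainder:

- The free resolvent maps $H^{-1}$ to $H^1$ with any polynomial weight.
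- By Hardy's inequality, $|x|^{s_m}$ maps $H^1$ to $H^{-1}$, losing at most $\bar s$ powers of the weight.
- The full resolvent is uniformly bounded from $H^{-1}$ to $H^1$, because the negative part of $U_\kappa$ is $o(1)(1+|x|^{-2})$.

For large $I$ the remainder is therefore of the order of the first omitted term. The last two terms of (8) thus contribute only powers $|\psi_B(0)|^2\kappa^{-5-\tau}$ with polynomial coefficients. Odd powers of $\vec p$ drop out by rotation invariance. This proves (6), with $a=(5+\tau)/2$.

## C. The OPE for the decay rate

As in [2], we integrate the expansion term by term around the cut in $q_0$, and then over $\vec q$. The spectral densities of $z^{-i-1}$ and $t_a$ are $(-1)^i\delta^{(i)}(\Delta)/i!$ and ${\rm fp}\,\Delta^{-a}\theta(\Delta)$. The OPE rate truncated at order $I$ is therefore
$$\Gamma^{OPE}_I=\sum_j\beta^{2j}\Big[\sum_{i<I}X_i^{(j)}\frac{(-\partial_E)^i}{i!}K_j(E)+\sum_{a\le I+1}c_a^{(j)}\,{\rm fp}\!\int_0^E\frac{d\Delta}{\Delta^a}K_j(E-\Delta)\Big]. \tag{9}$$
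Every coefficient is finite, and none refers to the excited charm states.

## D. Highly excited charm states

Semiclassically, a transition probability is a smooth density times the level spacing [12]. We need this relation to all orders.

*For each $\ell$ there is a function $\nu_\ell(\epsilon)$, analytic at large $|\epsilon|$ in a sector around the positive axis, such that the high levels are exactly the points where $\nu_\ell$ is an integer. In the sector $\nu_\ell\sim{\rm const}\cdot\epsilon^{1/2+1/\bar s}$, and on the real axis*
$$\nu_\ell=\frac1\pi\,{\rm Re}\!\int_0^\infty\!\sqrt{2\mu(\epsilon-V)}\,dr+\frac14-\frac\ell2+o(1). \tag{10}$$
*Let $\mathcal D_\ell=1/\nu_\ell'$ and $\Delta=\epsilon-\epsilon_0$. At these levels, uniformly for bounded complex $p$,*
$$F_{n\ell}^2(p)\simeq\mathcal D_\ell\,w_\ell(\Delta,p),\qquad w_\ell=\sum_{a\ge\ell+5/2}c_{a\ell}(p)\,\Delta^{-a}, \tag{11}$$
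*with the same exponents as in (6).*

The proof uses solutions that decay along complex rays, a method due to Sibuya [13]. With $k=\sqrt{2\mu\epsilon}$ and $x=kr$, the radial equation is
$$u''=\Big[Q+\frac{\ell(\ell+1)}{x^2}\Big]u,\qquad Q=U-1,\quad U=\sum_m\lambda_mx^{s_m},\quad\lambda_m=2\mu g_mk^{-2-s_m}. \tag{12}$$
All $\lambda_m$ tend to zero. Let $\phi\sim x^{\ell+1}/(2\ell+1)!!$ be the regular solution, and let $H_\pm\sim e^{\pm i(x-\ell\pi/2)}$ be the free solutions. We write $W(f,g)=fg'-f'g$.

We use the Liouville–Green theorem [14]. Let $\xi=\int Q^{1/2}dx$, and consider paths from infinity on which $Q\neq0$ and ${\rm Re}(\pm\xi)$ does not decrease. Then (12) has a solution $Q^{-1/4}e^{\pm\xi}(1+\varepsilon)$ with $|\varepsilon|,|Q^{-1/2}\varepsilon'|\le e^{\mathcal V}-1$, where
$$\mathcal V=\int\big|Q^{-1/4}(Q^{-1/4})''-\ell(\ell+1)x^{-2}Q^{-1/2}\big|\,|dx|$$
is taken along the path.

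*1. Solutions on two rays.* Let $\gamma=2\pi/(\bar s+2)<\pi$, and let $|\arg k|$ be small. For $|x|\ge1$, the terms $m<J$ of $U$ are $o(1+|\lambda_Jx^{\bar s}|)$. We start $\xi$ at a real point $x_0\approx2|\lambda_J|^{-1/\bar s}$, beyond the turning point. We continue it along the circle $|x|=x_0$ and then along the rays $\arg x=\pm\gamma$.

On the upper ray, the two main terms of $Q$ have arguments $\pi$ and nearly $2\pi-2\gamma$, which differ by less than $\pi$. Hence $|Q|\ge c(1+|\lambda_Jx^{\bar s}|)$. Moreover $\arg(Q^{1/2}e^{i\gamma})$ lies, up to a small error, between $\pi/2+\gamma$ and $\pi$. So ${\rm Re}\,\xi$ decreases outwards at a rate bounded from below, and $\mathcal V=O(1/|x|)$. The lower ray is symmetric. We obtain solutions, analytic in $k$,
$$\chi_\pm=Q^{-1/4}e^{\xi}\,[1+O(1/|x|)],\qquad\arg x=\pm\gamma,\quad|x|\ge1, \tag{13}$$
with a uniform error and the corresponding estimate for $\chi_\pm'$.

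At fixed $x$, $Q\to e^{\pm i\pi}$ as $k\to\infty$. The family $e^{-\xi(e^{\pm i\gamma})}\chi_\pm$ is locally bounded. Each of its limits solves the free equation and is fixed by (13) to be a definite multiple of $H_\pm$. Since $\phi\to xj_\ell(x)$ and $W(H_\pm,xj_\ell)=1$,
$$Z_\pm\equiv W(\chi_\pm,\phi)=\exp\Big[\xi(e^{\pm i\gamma})\mp ie^{\pm i\gamma}\pm i\pi\Big(\frac\ell2-\frac14\Big)+o(1)\Big]. \tag{14}$$
The solutions $e_\pm=\chi_\pm/Z_\pm$ tend to $H_\pm$ and satisfy $W(e_\pm,\phi)=1$. Therefore
$$e_+-e_-=2i\omega\phi,\qquad\omega=\frac{W(e_-,e_+)}{2i}\to1,\qquad|e_\pm|\le C|x|^{-\ell}e^{-c|x|}\ \text{ on their rays}. \tag{15}$$

*2. Levels and norms.* Define $\nu_\ell$ by $e^{2\pi i\nu_\ell}=Z_-/Z_+$, with the branch given by (14). Up to $O(1)$, $2\pi i\nu_\ell$ is the integral of $Q^{1/2}$ from $e^{i\gamma}$ to $e^{-i\gamma}$ around the turning point. Rescaling $x$ by $\lambda_J^{-1/\bar s}$ gives the stated growth in the sector. For real $k$, the turning point is the only zero of $Q$ in $|x|\ge1$, $|\arg x|\le\gamma$, because $\bar s\gamma<2\pi$. Collapsing the contour onto the real axis gives (10).

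Now fix a real $k$, and let $\chi_0\sim Q^{-1/4}e^{-\xi}$ be the solution that decays at $+\infty$. It keeps this form at infinity on both rays, where $\arg\xi\to\pm\pi$. To see this, apply the theorem to paths that are first horizontal and then vertical in the $\xi$-plane. Hence $W(\chi_0,\chi_\pm)=2$, and $\chi_+-\chi_-$ is proportional to $\chi_0$.

The decaying solution is thus $u=e_+-e^{2\pi i\nu_\ell}e_-$, which is nonzero by (15). Since $W(u,\phi)=1-e^{2\pi i\nu_\ell}$, the levels are the points where $\nu_\ell$ is an integer. At such a point $u=2i\omega\phi$, and Green's identity $\partial_{k^2}[kW(u,\phi)]=-\int u\phi\,dr$ gives
$$\int_0^\infty\phi^2(kr)\,dr=\frac{\pi}{2\omega}\frac{d\nu_\ell}{dk}. \tag{16}$$

*3. Expansion of $e_\pm$.* The function $H_+$ has no zeros in the upper half-plane. The ratio $Y=e_+/H_+$ obeys $(H_+^2Y')'=H_+^2UY$ and $Y(0)=1$. Along the ray, therefore,
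$$Y=1+\mathcal KY,\qquad(\mathcal KY)(x)=-\int_0^x\frac{dy}{H_+^2(y)}\int_y^\infty H_+^2UY\,dx'. \tag{17}$$
The outer integral converges at $0$ because $s>-2$. By (15), $|Y|\le Ce^{c'|x|}$ with $0\le c'<\sin\gamma$. Each application of $\mathcal K$ multiplies such a bound by at most $C\max_m|\lambda_m|\,(1+|x|)^{1+\bar s}$.

Iterating (17) thus gives a complete expansion of $e_+$ in powers of the $\lambda_m$, with remainders bounded as in (15). The same holds for $e_-$. It also holds for $\omega$, after transporting the Cauchy data along $|x|=1$. Consequently the integrals
$$\mathcal M(t)=\frac1{2i\omega}\Big[\int_0^{\infty e^{i\gamma}}\!e_+x^tdx-\int_0^{\infty e^{-i\gamma}}\!e_-x^tdx\Big],\qquad t>\ell-1,$$
have complete expansions in the $\lambda_m$. Their leading term is the Mellin transform of $xj_\ell$,
$$\mathcal M_0(t)=\sqrt\pi\,2^t\,\frac{\Gamma\big(\frac{\ell+t+2}2\big)}{\Gamma\big(\frac{\ell-t+1}2\big)}. \tag{18}$$

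*4. Overlaps.* Let $f=\sum_tA_tr^t$ be $f_\ell$, or $Vu_B$ when $\ell=0$. We claim that, at the levels,
$$\int_0^\infty\phi(kr)f(r)\,dr\simeq\sum_tA_t\,k^{-t-1}\mathcal M(t). \tag{19}$$
Let $\mathcal L=-\partial_r^2+\ell(\ell+1)/r^2+2\mu V$ and $\tilde f=\sum_{m<L}k^{-2m-2}\mathcal L^mf$. Every solution of $\mathcal Lu=k^2u$ satisfies
$$uf=\partial_rW_r(u,\tilde f)+k^{-2L}u\,\mathcal L^Lf. \tag{20}$$
By (16), $\|\phi\|$ grows at most like a power of $k$. So $\int_1^\infty\phi f\,dr=-W_r(\phi,\tilde f)|_{r=1}$, up to an arbitrarily high power of $1/k$.

On $[0,1]$ write $\phi=(e_+-e_-)/2i\omega$. For each term, deform the path into the ray from $0$ to $e^{\pm i\gamma}$, followed by the chord from there to $1$. Since $\int_1^k|U|\,|dx|\to0$, Eq. (13) shows that $e_\pm$ and $e_\pm'$ are $O(e^{-k\sin\gamma})$ at $r=e^{\pm i\gamma}$. On the chord, $|{\rm Im}\,r|$ decreases and the potential is bounded. Gronwall's inequality then gives $|e_\pm|\le Ce^{-k|{\rm Im}\,r|}$ there.

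By (20), the chords reduce to boundary terms at $r=1$, to the same accuracy. These cancel the boundary term from $[1,\infty)$. On the rays, (15) allows termwise integration of the series for $f$. This proves (19).

Combining (16) and (19) gives (11), with
$$w_\ell=\frac{2\mu\omega}{\pi k}\Big[\sum_tA_tk^{-t-1}\mathcal M(t)\Big]^2 \tag{21}$$
re-expanded in powers of $\Delta$.

## E. Summing the open channels

Fix an integer $I\ge1$, and from now on truncate $w_\ell$ at $a\le I+1$. Only finitely many $w_\ell$ are then nonzero. For a large fixed $\Delta_*$, write
$$F_{n\ell}^2=\eta(\Delta_{n\ell}/\Delta_*)\,\mathcal D_\ell w_\ell+b_{n\ell}.$$

We first show that $\sum_{n\ell}|b_{n\ell}|(1+\Delta_{n\ell})^I$ is bounded on any disc $|p|\le p_*$. For $\ell\le2I$ this follows from (11). The waves $\ell>2I$ of $\Phi$ add up to $\psi_B$ times a smooth function vanishing to order $2I+1$ at the origin. Each application of $\hat\Delta$ lowers this order by at most two. That part of $\Phi$ therefore lies in the domain of $\hat\Delta^I$, which gives the bound.

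At $p=0$ only $\ell=0$ contributes, and the two radial equations give
$$(k_n^2-2\mu_b\epsilon_B)\,F_{n0}(0)=-2\delta\mu\int_0^\infty u_{n0}Vu_B\,dr. \tag{22}$$
For excited states the factor on the left stays away from zero. Applying (19) to $Vu_B$, we see that $c_{a0}(0)$ and $\sum_n|b_{n0}(0)|\Delta_{n0}^I$ are $O(\delta\mu^2)$.

Let $\varphi(t)$ be smooth on $[0,1]$ and zero for $t>1$, and let $\|\varphi\|$ be its $C^{3I}$ norm on $[0,1]$. Let $\tilde B_m(\nu)=B_m(\nu-\lfloor\nu\rfloor)$ be the periodic Bernoulli polynomials. *There are constants $\tilde X_i(p)$, independent of $\varphi$ and $E$, such that*
$$\begin{aligned}\sum_{n\ell}F_{n\ell}^2\,\varphi\Big(\frac{\Delta_{n\ell}}E\Big)={}&\sum_{i<I}\frac{\tilde X_i\,\partial_t^i\varphi(0)}{i!\,E^i}+\sum_\ell{\rm fp}\!\int_0^\infty\! w_\ell\,\varphi\Big(\frac\Delta E\Big)d\Delta\\&+\sum_\ell\sum_{m=1}^{2I}\frac{(-1)^m}{m!}\tilde B_m(\nu_\ell)\,(\mathcal D_\ell\partial_\Delta)^{m-1}\big[\mathcal D_\ell w_\ell\varphi\big]\Big|_{\Delta=E-0}+O\Big(\frac{\|\varphi\|}{E^I}\Big).\end{aligned} \tag{23}$$

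To prove this, let $P$ be the Taylor polynomial of $\varphi$ at $0$, of degree $I-1$. For all $t\ne1$ and $m\le2I$,
$$|(t\partial_t)^m(\varphi-P)|\le C\|\varphi\|\,t^I. \tag{24}$$
In the sum over $b_{n\ell}$ we may therefore replace $\varphi$ by $P$, within the stated error.

To the rest we apply the Euler–Maclaurin formula of order $2I$ in the variable $\nu_\ell$. Its boundary terms form the second line of (23). Its main term is $\int\eta w_\ell\varphi\,d\Delta$. This differs from the finite part in (23) by a finite-part integral over $\Delta\le2\Delta_*$, in which $\varphi$ may again be replaced by its Taylor polynomial.

The Euler–Maclaurin remainder is
$$-\frac1{(2I)!}\int_0^E\tilde B_{2I}(\nu_\ell)\,(\mathcal D_\ell\partial_\Delta)^{2I}\big[\eta\mathcal D_\ell w_\ell\varphi\big]\frac{d\Delta}{\mathcal D_\ell}.$$
By Cauchy's estimates for $\nu_\ell$, each operator $\mathcal D_\ell\partial_\Delta$ gains a factor $O(1/\nu_\ell)=O(\Delta^{-1/2})$. By (24), replacing $\varphi$ by $P$ and extending the integral to infinity costs at most $C\|\varphi\|E^{-I}\int_{\Delta_*}^\infty\Delta^{-5/2}d\Delta$. All the terms containing $P$ have the form of the first sum in (23), which completes the proof.

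## F. Duality to all orders

The proof of (23) also applies to $\varphi=-1/(1+t)$ on the whole half-line, with $E$ replaced by $-z$. There are then no boundary terms, and the result is an expansion of $-zT$. Comparing it with (6), and using the uniqueness of asymptotic expansions, we find
$$\tilde X_i=X_i,\qquad\sum_\ell c_{a\ell}=c_a.$$
These relations replace the divergent sum rules of [2].

Now take the coefficient of $p^{2j}$ in (23), with $\varphi(t)=\beta^{2j}K_j(E-Et)/E^{2N+3}$. By (4), $\|\varphi\|\le C(1+j)^{3I}(\beta E)^{2j}$, and $\beta E=O(v)$. Cauchy's estimate in $p$ supplies a factor $p_*^{-2j}$. For a fixed $p_*>2\beta E$, the errors with $j\ge1$ add up to $O(v^2E^{-I})$. For $j=0$ the elastic channel produces no error, and by (22) the other channels produce $O(\delta\mu^2E^{-I})$, which is smaller.

Inserting this in (3) gives our main result. *For every potential (1) and every $I$,*
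$$\Gamma=\Gamma_I^{OPE}+\Gamma_I^{osc}+\Gamma_0\,O\big(v^2\,\delta m^{-I}\big), \tag{25}$$
*where $\Gamma_I^{osc}$ is the finite sum*
$$\Gamma_I^{osc}=\sum_{\ell,j}\beta^{2j}\sum_{m=n_j+1}^{2I}\frac{(-1)^m}{m!}\tilde B_m(\nu_\ell)\,(\mathcal D_\ell\partial_\Delta)^{m-1}\big[\mathcal D_\ell\,w_\ell^{(j)}K_j(E-\Delta)\big]\Big|_{\Delta=E-0}. \tag{26}$$
Each $\tilde B_m$ has zero mean over a period. The OPE thus reproduces every non-oscillating term of the rate.

## G. The leading violation

Assume that $s$ is not an even integer, and put
$$G=g_1\,\Gamma(2+s)\sin(\pi s/2)\neq0.$$
Thus $G=\alpha$ for a Coulomb singularity $-\alpha/r$, and $G=2\sigma$ for the linear potential $\sigma r$.

For $\ell=0$, Eq. (18) gives $g_1\mathcal M_0(1+s)=-G$, which we insert in (22).

For $\ell=1$ we need the first two terms of (5). Multiply (12) by $x^2$ and integrate by parts along the rays. The boundary terms of $e_+$ and $e_-$ cancel, leaving $\mathcal M(2)=\sum_m\lambda_m\mathcal M(2+s_m)$. By (18), the two terms of (5) then contribute in the combination
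$$\lambda_1\Big[\mathcal M_0(2+s)+\frac{\mu_b}{\mu}\frac{\mathcal M_0(4+s)}{(s+2)(s+3)}\Big]=\lambda_1\mathcal M_0(2+s)\Big[1-\frac{\mu_b}{\mu}\frac{s+5}{s+3}\Big]\sim\frac{4\mu G}{k^{2+s}}.$$
Equation (21) now gives
$$w_0^{(0)}\sim\frac{32\,\mu\,\delta\mu^2G^2|\psi_B(0)|^2}{k^{9+2s}},\qquad w_1^{(1)}\sim\frac{128\,\mu^3G^2|\psi_B(0)|^2}{3\,k^{11+2s}}. \tag{27}$$

The first term of (26) for given $(\ell,j)$ is
$$-\beta^{2j}\hat K_j(0)\,w_\ell^{(j)}\,\mathcal D_\ell^{\,n_j+1}\,\frac{\tilde B_{n_j+1}(\nu_\ell)}{n_j+1},$$
and the following ones are smaller by powers of $1/\nu_\ell$.

Only the two contributions (27) matter. Indeed, $\mathcal M_0(t)$ vanishes for $t=\ell+1,\ell+3,\dots$, so every term of (19) for $f=f_\ell$ contains a coupling $g_m$. Hence $w_\ell^{(j)}=O(k^{-9-2s-2j})$. The terms with $j\ge2$ are thus smaller than the P-wave term by a factor $O(\beta^2\mathcal D_\ell^2/k^2)$. By (22), the term $\ell=0$, $j=1$ is smaller by a factor $O(\delta\mu)$.

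Let $\nu$ be the function (10) for $\ell=0$, taken at $\epsilon=\delta m+\epsilon_B$. Let $\mathcal D$ be the level spacing there, and put $k^2=2m_d\delta m$. *For every sufficiently large $I$,*
$$\begin{aligned}\delta_\Gamma\equiv\frac{\Gamma_I^{OPE}-\Gamma}{\Gamma_0}={}&\frac{\hat K_0(0)}{\hat K_0(v)}\,\frac{32\,m_d^5\,G^2|\psi_B(0)|^2\,\mathcal D^{2N+4}}{m_c^2\,k^{9+2s}\,\delta m^{2N+3}}\\&\times\Big\{\frac{\delta m^2}{m_b^2}\Big[\frac{\tilde B_{2N+4}(\nu)}{2N+4}+o(1)\Big]+\frac{4\mathcal D^2}{k^2}\Big[\frac{\tilde B_{2N+6}(\nu-\frac12)}{(2N+5)(2N+6)}+o(1)\Big]\Big\}.\end{aligned} \tag{28}$$

The singularity fixes the strength of the effect, through $G$ and $s$. The confining part fixes the period and the factors of $\mathcal D$.

The first term in braces comes from S-wave states and the second from P-wave states. Only the second survives in the coefficient of $1/m_c^2$ studied in [2]. However, $\mathcal D/k$ falls like $\delta m^{-1/\bar s}$, so at fixed $m_c/m_b$ the first term dominates. In both regimes $\delta_\Gamma$ changes sign infinitely often, and its amplitude is exactly the power shown.

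## H. The Coulomb plus linear potential

Let $V=-\alpha/r+\sigma r$. Then $\mathcal D\sim\pi\sigma/k$, and for $N=0$ the leading terms of (28) are
$$\frac{\hat K_0(0)}{\hat K_0(v)}\,\frac{\pi^4\alpha^2\sigma^4|\psi_B(0)|^2}{\sqrt{2m_d}\;m_c^2\,\delta m^{17/2}}\Big[\frac{\delta m^2}{4m_b^2}\tilde B_4(\nu)+\frac{\pi^2\sigma^2}{30\,m_d^2\,\delta m^2}\tilde B_6\big(\nu-\tfrac12\big)\Big]. \tag{29}$$
For general $N$, the violation is of order $m_b^{-3N-21/2}$ at fixed $m_c/m_b$. In the $1/m_c^2$ term of the SV expansion it is of order $m_c^{-2}\delta m^{-3N-21/2}$. For a purely linear potential, $21/2$ is replaced by $25/2$.

We finally evaluate the first OPE terms beyond the point where the series of [2] stops. Set $\mu=\mu_b=m_d$, $N'=2N+5$ and $\rho_n^2=m_d^2(F_{n1}^2)^{(1)}$. After use of the Bjorken and Voloshin sum rules, the exclusive sum at order $1/m_c^2$ reads [2]
$$m_c^2\Big(\frac\Gamma{\Gamma_0}-1\Big)=\frac{3\delta m^2}{N'}\sum_n\rho_n^2\Big[\Big(1-\frac{\Delta_n}{\delta m}\Big)_+^{N'}-1+N'\frac{\Delta_n}{\delta m}\Big]-\frac{2N+3}2\langle\vec k^{\,2}\rangle. \tag{30}$$
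The second and third moments of $\rho_n^2$ converge. They equal $\langle\vec k^{\,2}\rangle/3$ and $\langle\nabla^2V\rangle/6$.

For the next terms we follow Schwartz and Korobov [8,9]. We have $\rho_n^2\Delta_n^4=|\langle n|\Phi\rangle|^2$, now with $\Phi=(\partial_3V)\psi_B$. Use (8) with $\Psi=\vartheta(\kappa r)\Phi/z$ and $\vartheta(x)=1-(1+x)e^{-x}$. Since $(1-\partial_x^2+2/x^2)(\vartheta/x)=1/x$, the radial function of $S$ is bounded by $C/(1+\kappa^2r^2)$. Hence $\|S\|^2=O(1/\kappa)$, and
$$3z\sum_n\frac{\rho_n^2\Delta_n^4}{z-\Delta_n}=\alpha^2\!\int_0^\infty\frac{u_B^2}{r^4}\,\Omega(\kappa r)\,dr+\Big\langle\frac{2\alpha\sigma}{r^2}+\sigma^2\Big\rangle+o(1),$$
$$\Omega=2\vartheta-\vartheta^2-(\vartheta'-2\vartheta/x)^2-2\vartheta^2/x^2.$$
Elementary integration gives
$$\int_0^\infty\Omega\,\frac{dx}{x^2}=1,\qquad\int_0^X\Omega\,\frac{dx}x=\ln\frac X2+\gamma_E-\frac12+o(1).$$
Insert $u_B^2=4\pi|\psi_B(0)|^2r^2(1-2m_d\alpha r+\dots)$ and compare with (7). The coefficients of the dipole amplitude $\sum_n\rho_n^2/(z-\Delta_n)$ are
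$$c_{9/2}=\tfrac43\sqrt{2m_d}\,\alpha^2|\psi_B(0)|^2,\qquad c_5=-\tfrac{4\pi}3m_d\alpha^3|\psi_B(0)|^2,$$
$$X_4=\tfrac13\,{\rm fp}\langle V'^2\rangle+c_5\big[\ln(m_d/2)+2\gamma_E-1\big].$$
This value of $c_{9/2}$ agrees with (27), which was obtained independently from the excited states.

Applying (23) to (30) gives, at order $1/m_c^2$,
$$\begin{aligned}m_c^2\Big(\frac\Gamma{\Gamma_0}-1\Big)={}&\frac{\langle\vec k^{\,2}\rangle}2-\binom{N'}3\frac{\langle\nabla^2V\rangle}{2N'\delta m}+\frac{3\,\Gamma(-\frac72)\,\Gamma(N')}{\Gamma(N'-\frac52)}\,\frac{c_{9/2}}{\delta m^{3/2}}\\&+\frac3{N'}\binom{N'}4\frac1{\delta m^2}\Big[X_4+c_5\Big(\ln\delta m+\frac{25}{12}-\sum_{m=1}^{2N+1}\frac1m\Big)\Big]+O(\delta m^{-5/2}).\end{aligned} \tag{31}$$
The first two terms are those of [2]. The remainder that was only bounded there begins at $\delta m^{-3/2}$, and this term belongs to the OPE. For $N=0$, the first true violation is smaller by nine further powers of $\delta m$.

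## I. Conclusion

For the potentials (1), the infinite coefficients found in [2] are replaced by finite parts and contact terms. The resulting expansion exists to all orders and has the conjectured form. It is dual to the exclusive sum, apart from the oscillating series (26).

Duality is therefore violated by a power of the energy release, in contrast with regular potentials. The power is high and the effect averages to zero, as anticipated in [4,5]. Equation (28) gives its exponent, coefficient and phase. It also shows that the $1/m_c^2$ approximation misses the dominant violation at fixed mass ratio.

These results are asymptotic and concern the nonrelativistic model with a scalar current. A Coulomb term with a logarithmically running coupling lies outside the class (1), and we have not treated it.
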